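\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}
\title[Isospectral Narain Lattices]{The Least Central Charge of
Isospectral Narain Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the even self-dual lattices in $\R^{c,c}$ are determined
by their Siegel--Narain theta functions if and only if $c\le2$.
Equivalently, $3$ is the least central charge at which two toroidal
conformal field theories can have the same torus partition function
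without being T-dual. Dymarsky and Shapere found such a pair with
$c=7$ and asked whether there are others with $c\le7$. For $c=3$ we
construct a three-parameter family of pairs, which contains an explicit
rational pair. For $c=2$ we show that the vectors of spin $0$ and
$\pm1$ already determine the lattice. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Let $\R^{c,c}=\R^c\oplus\R^c$. The \emph{spin} and the \emph{norm} of
$v=(v_L,v_R)\in\R^{c,c}$ are
\[
J(v):=\tfrac12\big(|v_L|^2-|v_R|^2\big),\qquad N(v):=|v_L|^2+|v_R|^2 .
\]
A \emph{Narain lattice of central charge $c$} is a lattice
$\Gamma\subset\R^{c,c}$ of rank $2c$ which is even and self-dual for the
form $v_L\cdot v_L'-v_R\cdot v_R'$. It is \emph{rational} if all its
norms are rational. Its Siegel--Narain theta function is
\begin{align}\label{theta}
\Theta_\Gamma(\tau):=\sum_{v\in\Gamma}
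e^{2\pi iJ(v)\re\tau-\pi N(v)\im\tau},\qquad \im\tau>0 .
\end{align}
Two Narain lattices are \emph{isospectral} if they have the same theta
function, that is, the same number of vectors of each spin and norm.
They are \emph{equivalent}, written $\Gamma\cong\Gamma'$, if an element
of $O(c)\times O(c)$ carries one onto the other.

Narain lattices describe strings on a flat $c$-dimensional torus with a
constant $B$-field \cite{narain,nsw}. In that language
$\Theta_\Gamma(\tau)/|\eta(\tau)|^{2c}$ is the torus partition function,
and equivalence is T-duality. For $c=1$, every Narain lattice is
equivalent to
\begin{align}\label{circle}
\Gamma_R:=\Big\{\tfrac1{\sqrt2}\big(\tfrac mR+nR,\ \tfrac mR-nR\big):
m,n\in\Z\Big\}
\end{align}
for some $R\ge1$. Here $J=mn$ and $N=m^2/R^2+n^2R^2$.

Equivalent lattices are isospectral. For which $c$ does the converse
hold? For Euclidean lattices the corresponding question goes back to
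J.~Milnor's example in dimension $16$ \cite{milnor}, and it was settled
by A.~Schiemann \cite{sch1,sch2} with the aid of a computer.

\begin{thm}[Schiemann]
The Euclidean lattices of dimension $n$ are determined up to isometry by
their theta series if and only if $n\le3$.
\end{thm}

J.~H.~Conway and N.~J.~A.~Sloane \cite{cs} gave a four-parameter family
of pairs in dimension $4$. The history of the subject is told in the
survey \cite{nrr}. These examples do not carry over directly to strings,
because \eqref{theta} also records the pairing between the lattice of a
torus and its dual.

A.~Dymarsky and A.~Shapere \cite{ds1,ds2} classified the Narain lattices
of small central charge that come from real binary stabilizer codes, and
obtained the following result.

\begin{thm}[Dymarsky--Shapere]
Among these Narain lattices there is no isospectral inequivalent pair
for $c\le6$, and there is exactly one for $c=7$.
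\end{thm}

They found many more pairs for $c\ge8$. J.~Henriksson, A.~Kakkar and
B.~McPeak \cite{hkm} later separated a number of such pairs by their
genus two partition functions. Code lattices form only a discrete subset
of the $c^2$-dimensional space of Narain lattices, and it is posed as an
open question in \cite{ds1} whether there are other isospectral pairs
with $c\le7$. To our knowledge no pair with $c<7$ has been given, and
none has been ruled out for any $c\ge2$. We settle the question for
every $c$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If $c\le2$, then isospectral Narain lattices of central
charge $c$ are equivalent.
\item[(ii)] If $c\ge3$, then there are rational Narain lattices of
central charge $c$ which are isospectral and inequivalent.
\end{enumerate}
\end{thm}

Part (i) is proved in Section \ref{sec2} and part (ii) in Section
\ref{sec3}. The examples come from a linear identity among theta
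functions, which we derive now.

We use the standard description of central charge $3$ by exterior
squares. Let $V$ be an oriented Euclidean space of dimension $4$. The
Hodge star $*$ splits $\Lambda^2V$ into two eigenspaces of dimension
$3$, and this identifies $\Lambda^2V$ with $\R^{3,3}$. Then $N(\omega)$
is the squared length of $\omega$, and $\omega\wedge\omega$ is
$2J(\omega)$ times the volume element. For a lattice $L\subset V$ of
rank $4$, put
\begin{align}\label{gammaL}
\Gamma(L):=(\covol L)^{-1/2}\,\Lambda^2L,\qquad
Z(L):=\Theta_{\Gamma(L)} .
\end{align}
If $e_1,\dots,e_4$ is a basis of $L$, then the products $e_i\wedge e_j$
exhibit $\Gamma(L)$ as a sum of three unimodular hyperbolic planes. So
$\Gamma(L)$ is a Narain lattice. Scaling $L$ does not change
$\Gamma(L)$, and rotations commute with $*$. Hence
\begin{align}\label{simil}
Z(gL)=Z(L)\quad\text{for every similarity $g$ of $V$ with $\det g>0$.}
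\end{align}

\begin{thm}\label{identity}
Let $p$ be a prime, and let $K_0\subset K_1$ be lattices of rank $4$ in
$V$ with $K_1/K_0\cong(\Z/p\Z)^2$. Then
\begin{align}\label{reg}
\sum_{K_0\subsetneq L\subsetneq K_1}Z(L)
=\sum_{pK_1\subsetneq L'\subsetneq K_0}Z(L'),
\end{align}
where each sum runs over the $p+1$ intermediate lattices.
\end{thm}

\begin{rem}
We split each lattice sum along the cosets of a common sublattice. This
is the usual source of theta identities of Schr\"oter type; see Z.~Cao
\cite{cao} for a general treatment. The relation among $2p+2$ subgroups
that appears in the proof is known from the theory of the Weil
representation; see P.~Bieker \cite{bieker} and S.~Zemel \cite{zemel}.
\end{rem}

\begin{proof}
Write $K_1=E\oplus F$ and $K_0=E\oplus pF$, with $E$ and $F$ of rank
$2$, and scale so that $\covol K_1=1/p$. The lattices in \eqref{reg} are
$L=E\oplus F'$ and $L'=E'\oplus pF$, where $E'\subset E$ and
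$F'\subset F$ have index $p$. Their covolumes are $1$ and $p^2$. So
\[
\Gamma(L)=\Lambda^2E\oplus(E\otimes F')\oplus p\Lambda^2F,\qquad
\Gamma(L')=\Lambda^2E\oplus(E'\otimes F)\oplus p\Lambda^2F .
\]
All of these are unions of cosets of
$\Lambda^2E\oplus p(E\otimes F)\oplus p\Lambda^2F$, and the cosets are
indexed by tensors in $(E/pE)\otimes(F/pF)$. On either side of
\eqref{reg}, the zero tensor occurs $p+1$ times, each tensor of rank one
occurs once, and no tensor of rank two occurs. Thus both sides are sums
over the same multiset of vectors.
\end{proof}

\section{Narain Lattices of Central Charge One or Two}\label{sec2}

For $R\ge1$, the least positive norm in \eqref{circle} is $R^{-2}$. This
proves Theorem \ref{main} for $c=1$.

For $c=2$ we recall the usual parametrization by two points of the upper
half-plane (see, for example, \cite{hloy}). Identify $\R^{2,2}$ with
$M_2(\R)$, where $J$ is the determinant and $N$ is the sum of the
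squares of the entries. For $z=x+iy$ with $y>0$, let
\[
g_z:=\frac1{\sqrt y}\begin{pmatrix}y&x\\0&1\end{pmatrix},
\qquad\text{and put}\qquad
\Gamma(\sigma,\rho):=g_\sigma^{-1}M_2(\Z)\,g_\rho .
\]
All even self-dual lattices of signature $(2,2)$ are isometric
\cite[Chapter V]{serre}. The identity component of $O(2,2)$ consists of
the maps $T\mapsto g^{-1}Th$ with $g,h\in SL_2(\R)$, and
$O(2)\times O(2)$ meets every component. So every Narain lattice with
$c=2$ is equivalent to some $\Gamma(\sigma,\rho)$.

Let $W=PGL_2(\Z)$ act on the upper half-plane, with the elements of
determinant $-1$ acting antiholomorphically. It is the Coxeter group
generated by the reflections
\[
w_1(z)=-\bar z,\qquad w_2(z)=1-\bar z,\qquad w_3(z)=1/\bar z
\]
in the sides of its fundamental triangle
\[
\Delta:=\{z:\ \im z>0,\ 0\le\re z\le\tfrac12,\ |z|\ge1\}.
\]
Taking adjugates, and conjugating by $\operatorname{diag}(-1,1)$,
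preserve $J$, $N$ and $M_2(\Z)$. It follows that
\begin{align}\label{equiv}
\Gamma(\sigma,\rho)\cong\Gamma(\rho,\sigma),\qquad
\Gamma(w\sigma,w'\rho)\cong\Gamma(\sigma,\rho)\quad
\text{if }\det w=\det w'.
\end{align}
So it suffices to consider
\[
\Gamma_+(\sigma,\rho):=\Gamma(\sigma,\rho),\qquad
\Gamma_-(\sigma,\rho):=\Gamma(\sigma,w_1\rho),\qquad
\sigma,\rho\in\Delta .
\]
By \eqref{equiv}, the class of $\Gamma_\pm(\sigma,\rho)$ is symmetric in
$\sigma$ and $\rho$, and
$\Gamma_+(\sigma,\rho)\cong\Gamma_-(\sigma,\rho)$ if $\sigma$ or $\rho$
lies on a side of $\Delta$.

We use the coordinates
\[
r=|\sigma|^2,\quad X=2\re\sigma,\qquad s=|\rho|^2,\quad Y=2\re\rho,
\]
so that $r,s\ge1$ and $0\le X,Y\le1$. We also put
\[
a=1-X,\qquad u=1-Y,\qquad b=r-1,
\]
\[
P_1=XY,\qquad P_2=au,\qquad P_3=b(s-1).
\]
If some $P_i$ vanishes, then $\sigma$ or $\rho$ lies on a side of
$\Delta$. Primed letters denote the same quantities for a second pair
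$(\sigma',\rho')$.

For $z\in\Delta$, let $M(z)$ be the multiset of the numbers $|mz+n|^2$,
where $(m,n)$ runs over the coprime pairs of integers up to sign. In
nondecreasing order, $M(\sigma)$ begins with
\begin{align}\label{Mbegin}
1,\qquad r,\qquad r+1-X,\qquad r+1+X .
\end{align}
Indeed, any other coprime pair has $m\ne0$ and $m^2-|mn|+n^2\ge3$, and
so $rm^2+Xmn+n^2\ge r+2$. In particular, $M(\sigma)$ determines
$\sigma$. We write $M(\sigma)M(\rho)$ for the multiset of all products
of a term of $M(\sigma)$ and a term of $M(\rho)$.

\begin{lem}\label{invariants}
Suppose that $\Gamma_e(\sigma,\rho)$ and $\Gamma_{e'}(\sigma',\rho')$
have the same number of vectors of each norm in each of the spins
$0,1,-1$. Then
$\Gamma_e(\sigma,\rho)\cong\Gamma_{e'}(\sigma,\rho)$, and the following
data are the same for $(\sigma,\rho)$ and $(\sigma',\rho')$:
\begin{enumerate}
\item[(I1)] the product $\im\sigma\im\rho$;
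\item[(I2)] the multiset $M(\sigma)M(\rho)$;
\item[(I3)] the number
$r+s-\frac12XY=\frac14(X-Y)^2+(\im\sigma)^2+(\im\rho)^2$;
\item[(I4)] the two smallest of $P_1,P_2,P_3$, counted with multiplicity;
\item[(I5)] the number
\[
\mu:=\min\big\{1-|X-Y|,\ P_1+P_3,\ P_2+P_3+bu,\ P_2+P_3+a(s-1)\big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The norms of the vectors of spin $0$ determine the norms of the
primitive ones, by M\"obius inversion. A primitive integer matrix of
determinant $0$ is a primitive column times a primitive row, uniquely up
to a common sign. So the primitive vectors of spin $0$, taken up to
sign, have the norms $M(\sigma)M(\rho)/(\im\sigma\im\rho)$. The least of
these gives (I1), and then (I2) follows.

Let $d$ be the hyperbolic distance. We have $N(g)=2\cosh d(i,gi)$
whenever $\det g=\pm1$. So the vectors of spin $e$ in
$\Gamma_e(\sigma,\rho)$, taken up to sign, have the norms
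$2\cosh d(\sigma,w\rho)$ with $w\in W$ of even length. Those of spin
$-e$ correspond in the same way to the $w$ of odd length. Put
\[
D(w):=2\im\sigma\im\rho\,
\big(\cosh d(\sigma,w\rho)-\cosh d(\sigma,\rho)\big).
\]
From the formula $2\im\sigma\im\rho\,\cosh d(\sigma,\rho)=r+s-\frac12XY$,
which is valid on the whole half-plane, we find that $D(w_i)=P_i$ and
\begin{align}
D(w_1w_2)&=1+X-Y,& D(w_2w_1)&=1-X+Y,\notag\\
D(w_1w_3)&=P_1+P_3,& D(w_3w_1)&=P_1+P_3,\label{length2}\\
D(w_2w_3)&=P_2+P_3+a(s-1),& D(w_3w_2)&=P_2+P_3+bu.\notag
\end{align}

If $t\in W$ is a reflection and $tw$ is longer than $w$, then $\Delta$
and $w\Delta$ lie on the same side of the mirror of $t$, and so
$D(tw)\ge D(w)$. Thus $D$ is nondecreasing in the Bruhat order. By the
subword description of that order \cite[Section 5.10]{humphreys},
\begin{align}\label{bruhat}
D(w')\le D(w)\quad\text{if $w'$ is given by a subword of a reduced word
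for $w$.}
\end{align}

In particular $D\ge0$. So in $\Gamma_e(\sigma,\rho)$ the least norm of
spin $e$ is at most the least norm of spin $-e$, with equality only if
some $P_i$ is zero. If $e'=-e$, the second lattice gives the reverse
inequality. Then some $P_i$ is zero, and
$\Gamma_e(\sigma,\rho)\cong\Gamma_{e'}(\sigma,\rho)$. We may therefore
assume that $e=e'$.

Now the least norm of spin $e$ gives (I3). Hence the two pairs have the
same multiset of values of $D$ in even length, and also in odd length. A
reduced word of length at least $2$ contains a subword $w_iw_j$ with
$i\ne j$. By \eqref{bruhat}, the two smallest values of $D$ in odd
length are therefore the two smallest of the $P_i$. Likewise the least
value of $D$ on the elements $w\ne1$ of even length is the least number
in \eqref{length2}, which is $\mu$. This gives (I4) and (I5).
\end{proof}

\begin{thm}\label{rigid}
The data {\rm (I1)--(I5)} determine the unordered pair
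$\{\sigma,\rho\}$ of points of $\Delta$.
\end{thm}

\begin{proof}
Suppose that $(\sigma,\rho)$ and $(\sigma',\rho')$ have the same data.
Order the pairs so that $r\le s$ and $r'\le s'$. Let
$t_1\le t_2\le\cdots$ be the terms of the common multiset (I2). By
\eqref{Mbegin}, $t_1=1$ and $t_2=r=r'$. So $b=b'$.

If $X=X'$, then $\sigma=\sigma'$. Also $M(\rho)=M(\rho')$, since the
least number with different multiplicities in these two multisets would
have different multiplicities in $M(\sigma)M(\rho)$ and
$M(\sigma)M(\rho')$. So $\rho=\rho'$.

We may now assume that $X>X'$, that is, $a<a'$. We have
\[
t_3=\min\{r+a,\,s\}=\min\{r+a',\,s'\}.
\]
Since $t_3<r+a'$, it follows that $s'=\min\{r+a,s\}$.

\medskip
\noindent\emph{Case 1: $s'=s$.} Let $\theta,\phi\in(0,\pi/2]$ be the
arguments of $\sigma,\rho$. By (I1) and (I3), the products
$\sin\theta\sin\phi$ and $\cos\theta\cos\phi$ are the same for both
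pairs. Hence so are $\theta+\phi$ and $|\theta-\phi|$. As
$\theta<\theta'$, we obtain $\theta'=\phi$ and $\phi'=\theta$. In
particular $u'<u$. After deleting the four products $1,r,s,rs$ from
(I2), the least remaining term is
\[
\min\{r+a,\,s+u\}=\min\{r+a',\,s+u'\}.
\]
Since $a<a'$ and $u'<u$, this forces $r+a=s+u'$, that is,
$|\sigma-1|=|\rho'-1|$. Both $\sigma$ and $\rho'$ have argument
$\theta$, and $|Re^{i\theta}-1|$ is strictly increasing for $R\ge1$. So
$r=s$ and $(\sigma',\rho')=(\rho,\sigma)$.

\medskip
\noindent\emph{Case 2: $s'=r+a<s$.} We show that this is impossible. Put
$\delta=s-s'>0$. The next term of (I2) is
\[
t_4=\min\{r+1+X,\,s\}=\min\{r+a',\,s'+u',\,rs'\}.
\]
Since $X>0$, we have $r+a'<r+1+X$. So
\begin{align}\label{t4}
s=\min\{r+a',\ s'+u',\ rs'\}.
\end{align}
In particular $u'>0$ and $b>0$. Together with (I3), this gives
\begin{align}\label{P13}
P_1-P_1'=2\delta>0,\qquad P_3>P_3'>0 .
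\end{align}

Next, $\im\sigma<\im\sigma'$ because $X>X'$. Since $Y'<1$, we also have
\[
(\im\rho')^2-(\im\sigma)^2=\tfrac14\big((2-X)^2-Y'^2\big)>0 .
\]
By (I1), both $\im\sigma'$ and $\im\rho'$ lie strictly between
$\im\sigma$ and $\im\rho$. By (I1) and (I3), the number
$\frac14(X-Y)^2+(\im\sigma-\im\rho)^2$ is the same for both pairs. Hence
$|X-Y|<|X'-Y'|$.

Thus each of the first two entries in (I5) is strictly larger than its
primed counterpart, and so cannot be the common minimum $\mu$. With
$\kappa:=\min\{bu,\,a(s-1)\}$, we conclude that
\begin{align}\label{mu}
\mu=P_2+P_3+\kappa\le\min\{P_1'+P_3',\ P_2'+P_3'+bu'\}.
\end{align}
By \eqref{P13} and \eqref{mu}, $P_2<P_1'$.

We now use (I4). The least $P_i$ equals the least $P_i'$, and so by
\eqref{P13} it is $P_2$. Suppose that the second smallest value were
$P_1$. Then $P_1'$, being less than $P_1$, would be the smallest,
contrary to $P_2<P_1'$. So the second smallest value is $P_3$. As
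$P_3'<P_3$, we get $P_3'=P_2$ and $P_3=\min\{P_1',P_2'\}$. Now $P_2>0$,
and so $a,u,\kappa>0$. Then \eqref{mu} gives $P_3<P_1'$, whence
$P_3=P_2'$. We have shown that
\begin{align}\label{cross}
au=b(s'-1)=b(a+b),\qquad a'u'=b(s-1).
\end{align}

We draw three consequences. First, $s-1\le a'+b$ by \eqref{t4}, and so
\begin{align}\label{uu}
u'\le b\Big(1+\frac b{a'}\Big)<b\Big(1+\frac ba\Big)=u .
\end{align}
Second, $P_2+P_3=P_2'+P_3'$, and so \eqref{mu} gives
$\kappa\le bu'<bu$. Hence $a(s-1)\le bu'=b^2(s-1)/a'$. Thus
$aa'\le b^2$, and $a<b$. It follows that $u>2b$. It also follows that
$b(a+b)=au\le a<b$, so that $s'=1+a+b<2$. Therefore
\begin{align}\label{ubig}
u>bs'.
\end{align}
Third, $P_1=(1-a)(1-u)$, and $a'u'-au=b\delta$ by \eqref{cross}. So the
equation in \eqref{P13} becomes
\begin{align}\label{aa}
a'-a=(2+b)\delta+(u-u')>2\delta .
\end{align}

By \eqref{aa}, $r+a'>s$. So $s=s'+u'$ or $s=rs'$ in \eqref{t4}, and the
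term $r+a'$ is not among $t_1,\dots,t_4$. Hence $t_5\le r+a'<r+1+X$.
Reading $t_5$ from $M(\sigma)M(\rho)$, we obtain
\begin{align}\label{t5}
t_5=\min\{s+u,\ rs\}.
\end{align}

Suppose that $s=s'+u'$. Then the product $rs'$ has not yet been used on
the primed side, and so $t_5\le rs'$. But $rs>rs'$, and
$s+u>s'+bs'=rs'$ by \eqref{ubig}. This contradicts \eqref{t5}.

So $s=rs'$, and the term $s'+u'$ has not yet been used. Then
$t_5\le s'+u'<s+u$ by \eqref{uu}, and \eqref{t5} gives $rs\le s'+u'$.
Hence $u'\ge(r^2-1)s'>2b$. On the other hand $\delta=bs'>b$, and so
\eqref{aa} gives $a'>a+b+\delta=s-1$. By \eqref{cross}, $u'<b$. This
contradiction completes the proof.
\end{proof}

Lemma \ref{invariants} and Theorem \ref{rigid} give the following
corollary, which finishes the proof of Theorem \ref{main}(i).

\begin{cor}
A Narain lattice of central charge $2$ is determined up to equivalence
by the three multisets of norms of its vectors of spin $0$, $1$ and $-1$.
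\end{cor}

\section{Narain Lattices of Central Charge Three or More}\label{sec3}

For $p=2$, identity \eqref{reg} has three terms on each side. We choose
the lattices so that one term cancels and the other two terms on each
side coincide.

Let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be real numbers with
$|\beta_i|<\sqrt2\,\alpha_i$. Let $V$ be $\R^4$, with coordinates
$(x_1,x_2,y_1,y_2)$, the standard orientation, and the positive definite
form
\begin{align}\label{Q}
Q=\alpha_1(x_1^2+2x_2^2)+2\beta_1x_1x_2
+\alpha_2(y_1^2+2y_2^2)+2\beta_2y_1y_2 .
\end{align}
We define two sublattices of index $8$ in $\Z^4$ by
\begin{align*}
L&:\quad y_1\equiv x_1+2x_2\pmod4,\qquad y_2\equiv x_2\pmod2,\\
L'&:\quad y_1\equiv x_1\pmod4,\qquad y_2\equiv x_1+x_2\pmod2 .
\end{align*}

\begin{thm}\label{family}
For every form \eqref{Q}, the Narain lattices $\Gamma(L)$ and
$\Gamma(L')$ are isospectral.
\end{thm}

\begin{proof}
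Let $\OO=\Z[\sqrt2]$ and $\varepsilon=1+\sqrt2$. Identify $\Z^4$ with
$\OO^2$ by $x=x_1+x_2\sqrt2$ and $y=y_1+y_2\sqrt2$. Multiplication by
$\sqrt2\in\OO$ is the map
\[
S(x_1,x_2,y_1,y_2)=(2x_2,x_1,2y_2,y_1).
\]
It satisfies $S^2=2$, $Q\circ S=2Q$ and $\det S=4$. The map
$\iota(x,y)=(x,-y)$ preserves $Q$, commutes with $S$, and has
determinant $1$. By \eqref{simil}, neither $S$ nor $\iota$ changes $Z$.

For $\xi\in\{1,\varepsilon\}$, let $\xi'$ be the other element of this
set, and put
\begin{align*}
H_\xi&:=\{(x,y)\in\OO^2: y\equiv\xi x\pmod2\},\\
H&:=\{(x,y)\in\OO^2: y\equiv x\pmod{\sqrt2}\}.
\end{align*}
These are $\OO$-modules stable under $\iota$, of index $4$ and $2$ in
$\OO^2$. Since $\sqrt2(\xi-\xi')=\pm2$, we have
$SH_{\xi'}\subset H_\xi$. Applying this twice, we get
\[
2H_\xi\subset SH_{\xi'}\subset H_\xi,\qquad
H_\xi/SH_{\xi'}\cong(\Z/2\Z)^2 .
\]
The vectors $(1,\xi)$, $(1,-\xi)$ and their difference
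$(0,2\xi)=S(0,\sqrt2\,\xi)$ lie in $H_\xi$ and not in $SH_{\xi'}$. So
they represent the three nonzero classes. Also
$H_{\xi'}+\Z(0,\sqrt2\,\xi)=H$. Hence the three lattices strictly between
$SH_{\xi'}$ and $H_\xi$ are
\begin{align}\label{three}
L_\xi:=SH_{\xi'}+\Z(1,\xi),\qquad \iota L_\xi,\qquad SH .
\end{align}

Choose $p=2$, $K_1=H_1$ and $K_0=SH_\varepsilon$ in Theorem
\ref{identity}. The lattices on the left of \eqref{reg} are those in
\eqref{three} for $\xi=1$. Since $2K_1=S(SH_1)$, the lattices on the
right are the images under $S$ of those in \eqref{three} for
$\xi=\varepsilon$. So
\[
2Z(L_1)+Z(H)=2Z(L_\varepsilon)+Z(H),
\]
and $Z(L_1)=Z(L_\varepsilon)$.

Finally, $H_{\xi'}$ has the $\OO$-basis $(1,\xi')$, $(0,2)$. In
coordinates, $L_1$ and $L_\varepsilon$ are therefore generated by
$(0,0,4,0)$ and $(0,0,0,2)$ together with
\begin{align*}
&(1,0,1,0),\ (0,1,2,1),\ (2,0,2,2)\quad\text{for }L_1,\\
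&(1,0,1,1),\ (0,1,0,1),\ (2,0,2,0)\quad\text{for }L_\varepsilon .
\end{align*}
These vectors satisfy the congruences that define $L$ and $L'$,
respectively, and all four lattices have index $8$ in $\Z^4$. Thus
$L_1=L$ and $L_\varepsilon=L'$.
\end{proof}

To tell the two Narain lattices apart we use the following standard
fact. Here $K^*$ is the Euclidean dual of $K$.

\begin{lem}\label{recover}
If $\Gamma(K)\cong\Gamma(K')$, then $K'$ is similar to $K$ or to $K^*$.
\end{lem}

\begin{proof}
Scale $K$ and $K'$ to covolume $1$. The Euclidean dual of $\Lambda^2K$
is $\Lambda^2(K^*)$. It is also $*\Lambda^2K$, because $\Lambda^2K$ is
self-dual for the indefinite form. Now $SO(4)$ maps onto
$SO(3)\times SO(3)$, and the cosets of this subgroup in
$O(3)\times O(3)$ are represented by $\pm1$ and $\pm*$. So
$\Lambda^2K'=\Lambda^2K''$, where $K''$ is a rotation of $K$ or of $K^*$.

The nonzero decomposable elements of $\Lambda^2K'$ determine the planes
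spanned by vectors of $K'$. Their intersections determine the lines
spanned by vectors of $K'$. So $K'$ and $K''$ span the same lines.
Applying this to the vectors of a basis of $K''$ and to their sum, we
see that a multiple of $K'$ is commensurable with $K''$. By the
elementary divisor theorem, $K''$ has a basis $e_1,\dots,e_4$ such that
$d_1e_1,\dots,d_4e_4$ is a basis of $K'$, with real $d_i>0$. Then
$d_id_j=1$ for all $i\ne j$. Hence all $d_i=1$, and $K'=K''$.
\end{proof}

\begin{cor}\label{example}
For $(\alpha_1,\beta_1,\alpha_2,\beta_2)=(\frac12,0,\frac92,4)$, the
Narain lattices $\Gamma(L)$ and $\Gamma(L')$ are rational, isospectral
and inequivalent.
\end{cor}

\begin{proof}
We take the bases
\begin{align*}
&(0,2,0,0),\ (1,0,1,0),\ (1,1,-1,1),\ (4,0,0,0)\quad\text{of }L,\\
&(0,2,0,0),\ (1,1,1,0),\ (1,0,1,-1),\ (4,0,0,0)\quad\text{of }L'.
\end{align*}
Their Gram matrices are
\begin{align}\label{gram}
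A=\begin{pmatrix}4&0&2&0\\0&5&0&2\\2&0&7&2\\0&2&2&8\end{pmatrix},\qquad
A'=\begin{pmatrix}4&2&0&0\\2&6&1&2\\0&1&6&2\\0&2&2&8\end{pmatrix}.
\end{align}
Both have determinant $784=28^2$. By \eqref{gammaL}, all norms in
$\Gamma(L)$ and $\Gamma(L')$ lie in $\frac1{28}\Z$.

The lattices $L$, $L'$ and $\sqrt{28}\,L^*$ have the same covolume, and
so a similarity between two of them is an isometry. The lattice $L'$ is
even. The lattice $L$ has a vector with $Q=5$. The Gram matrix
$28A^{-1}$ of $\sqrt{28}\,L^*$ has second diagonal entry $44/7$. So $L'$
is similar neither to $L$ nor to $L^*$. Now apply Theorem \ref{family}
and Lemma \ref{recover}.
\end{proof}

\begin{rem}
A reflection of $V$ interchanges the two eigenspaces of $*$. The proof
excludes similarities of either orientation, and so the two lattices
remain inequivalent if the interchange of $v_L$ and $v_R$ is also
allowed.
\end{rem}

\begin{cor}
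For all $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ outside a set of measure
zero, the isospectral lattices of Theorem \ref{family} are inequivalent.
Each equivalence class occurs as $\Gamma(L)$ for at most countably many
ratios $(\alpha_1:\beta_1:\alpha_2:\beta_2)$.
\end{cor}

\begin{proof}
Let $A$ and $A'$ now be the Gram matrices of the above bases for general
parameters. They are linear in the parameters and have equal
determinants. By Lemma \ref{recover}, an equivalence requires
\[
A'=U^TAU\qquad\text{or}\qquad A'=\sqrt{\det A}\;U^TA^{-1}U
\]
for some $U\in GL_4(\Z)$. Each of these countably many equations is real
analytic on the connected open set $|\beta_i|<\sqrt2\,\alpha_i$, and it
fails at the point of Corollary \ref{example}. So its solution set has
measure zero. The second statement also follows from Lemma
\ref{recover}, since $A$ determines the parameters.
\end{proof}

We can rewrite Corollary \ref{example} in terms of a metric and a
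$B$-field on a $3$-torus. For a positive definite $3\times3$ matrix $G$
and a vector $\mathbf b\in\R^3$, let $\Gamma[G,\mathbf b]$ be the Narain
lattice whose vectors are indexed by $m,n\in\Z^3$, with
\[
J=m\cdot n,\qquad
N=(m+n\times\mathbf b)^TG^{-1}(m+n\times\mathbf b)+n^TGn .
\]

\begin{cor}
The lattices $\Gamma[G,\mathbf b]$ and $\Gamma[G',\mathbf b']$ are
isospectral and inequivalent, where
\begin{align*}
G&=\frac7{30}\begin{pmatrix}4&0&2\\0&5&0\\2&0&7\end{pmatrix},&
\mathbf b&=\frac1{30}\begin{pmatrix}-5\\12\\10\end{pmatrix},\\
G'&=\frac7{29}\begin{pmatrix}4&2&0\\2&6&1\\0&1&6\end{pmatrix},&
\mathbf b'&=\frac1{29}\begin{pmatrix}-5\\10\\8\end{pmatrix}.
\end{align*}
\end{cor}

\begin{proof}
In Corollary \ref{example}, the reflection $x_2\mapsto-x_2$ preserves
$Q$, $L$ and $L'$. So each matrix in \eqref{gram} is the Gram matrix of
a positively oriented basis $e_1,\dots,e_4$. Let $A_0$ be its upper left
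$3\times3$ block. Let $\mathbf b$ be the coordinate vector of the
orthogonal projection of $e_4$ on the span of $e_1,e_2,e_3$. The normal
component of $e_4$ has squared length $784/\det A_0$. Hence
\[
\tfrac1{\sqrt{28}}\big(m_1e_2\wedge e_3+m_2e_3\wedge e_1
+m_3e_1\wedge e_2+(n_1e_1+n_2e_2+n_3e_3)\wedge e_4\big)
\]
has the above spin and norm, with $G=28A_0/\det A_0$. For the two
matrices in \eqref{gram}, $\det A_0$ is $120$ and $116$, and we obtain
the stated values.
\end{proof}

The primitive vectors of spin $0$ in $\Gamma(L)$, up to sign, correspond
to the primitive sublattices of rank $2$ in $L$. Keeping only these
vectors in Corollary \ref{example}, we obtain a result on Euclidean
lattices.

\begin{cor}
The two lattices \eqref{gram} have the same number of primitive
sublattices of rank $2$ of each determinant, although neither is similar
to the other or to its dual.
\end{cor}

It remains to pass from $c=3$ to larger $c$.

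\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\Gamma$ and $\Gamma'$ be the lattices of Corollary \ref{example},
which settle $c=3$. For $c>3$, choose an integer $R>1$ such that
$R^{-2}$ is less than every positive norm in $\Gamma$ and $\Gamma'$. Let
$\Omega$ be the orthogonal sum of $c-3$ copies of the lattice $\Gamma_R$
in \eqref{circle}. Then $\Gamma\oplus\Omega$ and $\Gamma'\oplus\Omega$
are rational and isospectral.

In each of the two sums, the vectors of least positive norm are those
with $(m,n)=(\pm1,0)$ in one copy of $\Gamma_R$. Together with their
images under $(v_L,v_R)\mapsto(v_L,-v_R)$, they span
$\Omega\otimes\R$. An equivalence between the sums would therefore
preserve this subspace and its orthogonal complement. It would then
restrict to an equivalence between $\Gamma$ and $\Gamma'$, contrary to
Corollary \ref{example}.
\end{proof}

\end{document}
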